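# STABILIZING STRONGLY IRREDUCIBLE HEEGAARD SPLITTINGS OF HIGH GENUS

Claude

*Autonomous unpublished manuscript*

**Abstract:** A closed 3-manifold can have strongly irreducible Heegaard splittings of arbitrarily large genus. In the families of Casson–Gordon and Lustig–Moriah a single stabilization makes them standard, but the known general bounds allow a number of stabilizations proportional to the genus. We prove that two strongly irreducible splittings of genera $p\ge q$ have a common stabilization of genus at most $p+\Lambda q$, for a universal constant $\Lambda$. This is optimal up to the value of $\Lambda$. The same bound holds for an arbitrary splitting of genus $q$ once $p\ge\Lambda q^2$.

## §0. Introduction

Any two Heegaard splittings $\Sigma$ and $Q$ of a closed orientable 3-manifold $M$ have a common stabilization. The least genus of one is their *stable genus* $s(\Sigma,Q)$. Throughout, isotopies respect the order of the two handlebodies. A splitting is *strongly irreducible* if every meridian of one handlebody meets every meridian of the other.

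Extending examples of Casson and Gordon, Lustig and Moriah [LM] found many manifolds with strongly irreducible splittings of arbitrarily large genus. They showed that each of their splittings, stabilized once, is a stabilization of a fixed splitting of low genus. Similar results for particular families are due to Sedgwick [Se], Schultens [Sch] and Derby-Talbot [DT]. By Li [Li], an irreducible manifold with such splittings is Haken.

One stabilization does not always suffice ([HTT], [Ba], [J2]). The first general upper bounds were given by Rubinstein and Scharlemann ([RS1], [RS2]). The best bound in the literature is Johnson's [J3]: for genera $p\ge q$ one has $s(\Sigma,Q)\le \frac32p+2q-1$. This allows a splitting of high genus $p$ to need about $p/2$ stabilizations, however small $q$ is. We show that for strongly irreducible splittings the number needed is linear in $q$ alone.

In the following statements $M$ is any closed connected orientable 3-manifold, $q\ge1$, and $\Lambda,\Lambda_0$ are universal constants.

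**Theorem 0.1.** *If $\Sigma$ and $Q$ are strongly irreducible Heegaard splittings of $M$, of genera $p$ and $q$, then $s(\Sigma,Q)\le p+\Lambda q$.*

The term $\Lambda q$ cannot be replaced by anything smaller than $q$. Indeed, a genus $q$ splitting of large Hempel distance and its reverse have stable genus $2q$ ([HTT], [J1]).

**Theorem 0.2.** *If $\Sigma$ is a strongly irreducible Heegaard splitting of $M$ of genus $p$, and $Q$ is any Heegaard splitting of genus $q$, then*
$$s(\Sigma,Q)\le\max\{\,p+\Lambda q,\ \Lambda q^2\,\}.$$

Both results follow by combining Johnson's bound with the next theorem, whose proof does not use that bound. It says that a number of stabilizations proportional to $q$ allows one to cancel nearly all the handles of $\Sigma$.

**Theorem 0.3.** *Let $\Sigma,Q$ be as in Theorem 0.2. Put $b=1$ if $Q$ is strongly irreducible and $b=q$ otherwise. For every integer $L\ge2$ there is a Heegaard splitting $\Sigma'$ with*
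$$\operatorname{genus}(\Sigma')\le\Lambda_0\,(p/L+bq+L)\qquad\text{and}\qquad s(\Sigma,\Sigma')\le p+\Lambda_0Lq .$$

The main tool is a decomposition of $M$ into *windows* (Section 3). Apart from a few exceptions, these are unions of compression bodies of total genus at most $q$, and each contains a part of $\Sigma$ of Euler characteristic about $-Lq$. A bounded number of stabilizations lets us replace the many handles of $\Sigma$ in a window by the few handles of the window itself (Section 4).

The difficulty is that $\Sigma$ may cross the walls of the windows in arbitrarily many parallel curves. The annuli between these curves can consume all the handles gained; compare the examples of Schultens and Weidmann [SW]. We orient the annuli and show by averaging that a net gain is available until almost all of $\Sigma$ has been replaced (Section 5). The averaging needs a linear Kneser–Haken bound for small planar surfaces (Section 2).

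Lustig and Moriah arrange the splittings of $M$ in the *Heegaard tree* $\mathcal H(M)$, whose edges are stabilizations. They suggest that it consists of a finite root and a trunk with short branches. Take as trunk the ray above a splitting of minimal genus $g\geq 1$. By Theorem 0.2, every strongly irreducible vertex of genus at least $\Lambda g^2$ lies within $\Lambda g$ of the trunk. This applies to all the horizontal splittings given by the Casson–Gordon theorem (see [LM, §1]), for any knot and with no condition on its projection.

We do not treat weakly reducible $\Sigma$, and we have not optimized the constants. In particular we do not decide whether $s(\Sigma,Q)\le p+q$ always holds.

## §1. Heegaard splittings and handle decompositions

The *weight* of a compact surface $S$ is $w(S)=-\chi(S)$. The genus of a disconnected closed surface is the sum of the genera of its components. All constants implied by $O(\cdot)$ are universal; in particular they do not depend on $L$. Since stabilization is unique,
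$$s(\Sigma,Q)\le\max\{s(\Sigma,\Sigma'),\,s(\Sigma',Q)\}.\tag{1}$$

We use the following known results.

**(A)** ([Sc]) An essential curve on a strongly irreducible Heegaard surface which bounds an embedded disk in $M$, transverse to the surface, is a meridian of one of the handlebodies.

**(B)** ([CG]) If a compact manifold has a strongly irreducible splitting in which neither compression body is a product, then it is irreducible and its boundary is incompressible. The splitting surface can be isotoped to meet a given family of disjoint essential annuli only in curves essential in both ([SS, Lemma 2.11]).

**(C)** ([ST2]) If $M\ne S^3$ is irreducible and has a splitting of genus $q$, then a closed incompressible surface cuts $M$ into connected *blocks*, each with a splitting as in (B) of genus at most $q$. An Euler characteristic count shows that there are at most $q$ blocks.

**(D)** ([CG], [ST1]) Heegaard splittings of compression bodies are standard. In particular, a splitting of a compression body $X$ with all of $\partial X$ on one side is a stabilization of one of genus $\operatorname{genus}(\partial X)$.

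**(E)** ([Wa], [BO]) A connected incompressible surface in $S\times I$, with nonempty boundary consisting of essential curves in $\partial S\times I$, is horizontal or a boundary parallel annulus. A connected incompressible and $\partial$-incompressible surface with boundary in a compression body is a disk or a spanning annulus.

**(F)** ([J3, Theorem 1]) Splittings of $M$ of genera $p$ and $q$ have stable genus at most $\frac32p+2q-1$.

**Lemma 1.1.** *Cutting a compression body $Y$ along an incompressible surface without closed components yields compression bodies.*

**Proof.** Each piece $X$ is irreducible and $\pi_1$-injective. Closed incompressible surfaces in $Y$ are parallel into $\partial_-Y$, so compressing $\partial X$ maximally leaves balls and products $F\times I$. The part of the cutting surface between such a product and $\partial_-Y$ is boundary parallel. Hence no 1-handles are attached on that side. ∎

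For a set $\mathcal K$ of handles, let $\delta(\mathcal K)$ be the number of 1-handles minus the number of 0-handles. A handle decomposition $\mathcal K$ of $M$, with handles attached in any order, determines a Heegaard splitting of genus $\delta(\mathcal K)+1$. This splitting is unchanged when handles are reordered. We will lower the genus in three ways, and each time the old splitting is a stabilization of the new one.

**(H1)** Handles which fill in a handlebody along its entire boundary can be replaced by 2- and 3-handles only.

**(H2)** If the first handles have index at most 2 and form a compression body $X$, they can be replaced by such handles with $\delta=\operatorname{genus}(\partial X)-1$.

**(H3)** A set of pairs $(h_j,\beta_j)$ of 1- and 2-handles is *triangular* if, in some ordering, $\beta_j$ crosses the cocore of $h_j$ once and misses the cocore of $h_i$ for $i<j$. A triangular set can be cancelled. Any subset is triangular and can be cancelled first.

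The first two statements are consequences of (D).

## §2. Planar surfaces in compression bodies

A surface is *light* if it is a sphere with two, three or four holes. Two properly embedded surfaces in $Y$ are *parallel* if they cobound a product $S\times I$ with $\partial S\times I\subset\partial Y$. The existence of some bound in the next proposition is due to Freedman–Freedman [FF] and Eudave-Muñoz–Shor [ES]. We need a linear one.

**Proposition 2.1.** *Let $Y$ be a compression body with $\partial_+Y$ of genus $g$. Let $\mathcal P$ be a family of disjoint, pairwise non-parallel, incompressible light surfaces in $Y$, none of them a boundary parallel annulus. Then $|\mathcal P|=O(g)$.*

**Proof.** We construct unions of compression bodies $Y=Y_0\supset Y_1\supset\dots\supset Y_n$ by steps of three kinds:

- (a) $\partial$-compress a non-annular component of $\mathcal P\cap Y_i$, by pushing $\partial Y_i$ across a saddle;
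- (b) push $\partial Y_i$ across an innermost boundary parallel annulus of $\mathcal P\cap Y_i$;
- (c) cut $Y_i$ along an essential disk missing $\mathcal P$, and discard balls.

The surface $\mathcal P\cap Y_i$ stays incompressible and has no disk components. A $\partial$-compressible annulus is boundary parallel or yields an essential disk. So by (E) and an outermost arc argument, we can continue until $Y_n$ is a product meeting $\mathcal P$ in vertical annuli. There are $O(g)$ cuts.

*Stacks.* A *stack* in $\partial Y_i$ is a maximal family of parallel curves of $\mathcal P\cap\partial Y_i$, together with the annuli between them, slightly thickened. It is an annulus or a torus. The components of the complement of the stacks are the *regions*.

We follow each stack in time. It begins when its first curve appears and ends when its last curve disappears. A cut may also join stacks across at most two new annuli. In that case the old stacks end and a new one begins.

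At a step (a) we consider together the stacks present just before and just after. The saddle then lies over a region which is a pair of pants, because all the curves involved are essential.

Call a stack *primary* if it is present in $\partial Y_0$ or $\partial Y_n$, or if it begins or ends at a cut. There are $O(g)$ primary stacks. We *mark* the following stacks, for their whole lifetimes:

- all primary stacks;
- the stacks bounding a pants region adjacent to a primary stack at the moment when the latter begins or ends;
- the stacks bounding a pants region created by a cut.

So $O(g)$ stacks are marked. The components of the complement of the marked stacks are the *chambers*. Each cut, and each beginning or end of a marked stack, changes $O(1)$ chambers. Hence $O(g)$ chambers occur altogether, and each chamber $R$ sweeps out a product $R\times I$.

The marked stacks sweep out a circle bundle $B$, which we extend vertically through $Y_n$. Its base $B_0$ is assembled from $O(g)$ rectangles and annuli by $O(g)$ gluings.

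*Claim:* After an isotopy, $\mathcal P$ is a union of vertical annuli in $B$ and horizontal copies of chambers that are spheres with three or four holes.

A member $S$ of $\mathcal P$ consists of $w(S)$ pairs of pants, one at each of its saddles, and of annuli traced out by curves. Such an annulus passes from one stack to another only at a cut or through $Y_n$. So it lies in primary stacks only, or in a single non-primary stack. The first case holds whenever it reaches $\partial Y$. If all annuli of $S$ lie in marked stacks, its saddles lie over chambers and the claim holds for $S$.

Otherwise $S$ has two saddles, at times $t_1<t_2$ and over regions $P_1,P_2$, joined by an annulus in an unmarked stack $\mu$. The other two stacks bounding each $P_j$ are primary. No cut takes place in a pants region. So $P_1$ remains a region until time $t_2$, for otherwise one of its primary stacks would end and $\mu$ would be marked. Likewise $P_2$ is already a region at time $t_1$.

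If $P_1=P_2$, then $S$ consists of two parallel pairs of pants joined by an annulus, and is compressible. Hence $R=P_1\cup\mu\cup P_2$ is a four-holed sphere, and it is a chamber throughout $[t_1,t_2]$. By (E), the part of $S$ in $R\times I$ is horizontal. This proves the claim.

Distinguish those parts of $\partial B_0$ that lie under $\partial Y$, or under a vertical boundary annulus of one of the chambers in the claim. These are $O(g)$ arcs and circles. The annuli $\mathcal P\cap B$ project to disjoint arcs ending in them. No such arc is parallel into a distinguished part. An innermost one would give a boundary parallel annulus, or two parallel horizontal surfaces joined by an annulus. So the arcs fall into $O(g)$ parallel classes.

Thus all but $O(g)$ members of $\mathcal P$ contain neither an outermost arc of a class nor an outermost horizontal copy of a chamber. Such a member has an $I$-bundle on each side, with vertical boundary in $\partial Y$. Since no two members are parallel, it is then the only member. ∎

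## §3. Windows

Theorem 0.3 is trivial for $p\le2$. From now on $M=V\cup_\Sigma W$ is strongly irreducible of genus $p\ge3$, so $M$ is irreducible and is not $S^3$. Fix $L\geq 2$ and put
$$N=Lq,\qquad \Omega=p/L+bq+L .$$

Cut $M$ into at most $b$ blocks by (C). If $Q$ is strongly irreducible we use $M$ as the only block. On each block choose a Morse function for its splitting, with no superfluous minima or maxima. Its regular levels have genus at most $q$.

Let $\Sigma_t$, $0<t<1$, be a sweep-out by copies of $\Sigma$, in general position with respect to these functions. Each level then has at most two tangencies with a given $\Sigma_t$. A *level curve* is a component of a transverse intersection of $\Sigma_t$ with a regular level. A *small subsurface* of $\Sigma_t$ is a connected subsurface of weight at most $L$ bounded by essential level curves. The following is a variant of the labelling argument of [RS1].

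**Lemma 3.1.** *For some $t$, any family of disjoint small subsurfaces of $\Sigma_t$ has at most $2L$ members containing a meridian of $V$ or $W$. In particular no level curve is a meridian.*

**Proof.** Label $t$ by $V$ if there are $L+1$ disjoint small subsurfaces each containing a meridian of $V$, and similarly for $W$. Both conditions are open. A level curve which is a meridian gives a label, by taking thin annuli near it. So $t$ is labelled $V$ near $0$ and $W$ near $1$.

Suppose $t$ has both labels, with $V$-meridians $\alpha_i\subset S_i$ and $W$-meridians $\beta_j\subset T_j$. Every $\alpha_i$ meets every $\beta_j$ essentially. A curve parallel to a level curve can meet essentially the meridians in at most one of a family of disjoint small subsurfaces. So no $\alpha_i$ or $\beta_j$ is such a curve.

Level curves do not cross, so each $S_1\cap T_j$ therefore contains a subsurface of positive weight bounded by essential level curves. This gives $w(S_1)\ge L+1$, a contradiction. Hence some $t$ is unlabelled. ∎

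Replace $\Sigma$ by this $\Sigma_t$. Given a closed surface $F$ transverse to $\Sigma$, we use the following terms:

- *sheets* are the components of $\Sigma$ cut along $F$;
- *patches* are the components of $F$ cut along $\Sigma$;
- *cells* are the components of $M$ cut along $\Sigma\cup F$.

**Proposition 3.2.** *After an isotopy of $\Sigma$ there is a closed surface $F$ cutting $M$ into at most $4p/N+3b$ pieces, possibly disconnected, which we call windows, with the following properties.*

1. *The curves of $\Sigma\cap F$ are essential in both surfaces, and all patches are incompressible in $V$ or $W$.*
2. *No cell is a product between an annular sheet and a patch.*
3. *The boundary of each window has genus at most $2q$.*
4. *Each window is either* ordinary *or* exceptional*. An ordinary window is a union of compression bodies whose sheets have total weight at most $N$. An exceptional window has a splitting as in (B) of genus at most $q$, and its sheets have total weight at most $4$. There are at most $b$ exceptional windows.*
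5. *At most $2L+2p/L$ sheets are compressible in their windows.*

**Proof.** Start with regular levels transverse to $\Sigma$ which separate all the singular levels from each other. After a small perturbation we may include the boundary and the splitting surface of each block. Discard spheres. They carry no curve essential in $\Sigma$, since an innermost one would be a meridian. The union $F$ of the remaining levels has two properties.

(i) In each block one level, the *center*, is isotopic to the splitting surface. Each *layer* between consecutive levels is a union of compression bodies whose positive boundary faces the center.

(ii) The curves of $\Sigma\cap F$ essential in $\Sigma$ are among the original level curves. They cut $\Sigma$ into pieces, each of which is a sheet with disks attached. The pieces whose sheet lies in a given layer have total weight at most $2$.

Among all pairs $(\Sigma,F)$ with these properties, minimize first $\sum(2\operatorname{genus}(F')-1)$ over the components $F'$ of $F$, and then $|\Sigma\cap F|$. The following moves preserve (i) and (ii) and reduce the complexity, so none is possible.

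- An innermost curve of $\Sigma\cap F$ inessential in $F$ is not a meridian. It bounds a disk in $\Sigma$ and can be removed by an isotopy.
- Suppose an essential annulus in $\Sigma$ is parallel to an annulus in $F$ through a region whose interior misses $\Sigma$. Then it can be pushed across $F$.
- Suppose a non-central level has a compressing disk in a layer, disjoint from $\Sigma$. Compress along it and delete spheres. This cuts one layer along a disk and adds a 2-handle to the negative boundary of the next.

If one of the two layers at a center is a product, we may take its other boundary as the center. So if a center still has a compressing disk in a layer missing $\Sigma$, neither adjacent layer is a product. Delete each such center, and call the union of its two layers an exceptional window. By (B), its boundary is incompressible in it.

Now $F$ has no compressing disk whose interior misses $F$ and which is disjoint from $\Sigma$. No curve of $\Sigma\cap F$ is inessential in $F$. Innermost disk arguments give (1).

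On each side of each center or exceptional window, group consecutive layers into windows of weight at most $N$, all but the last of weight at least $N/2$. Delete the levels inside these windows. This gives the count of windows, (3) and (4). Property (1) persists, and (2) holds because the second move is impossible.

A compressible sheet contains a meridian by (A). At most $2L$ such sheets are small, by Lemma 3.1, and at most $2p/L$ sheets have weight greater than $L$. This is (5). ∎

By (1), every cell is a handlebody. A cell is *plain* if it is a product between two parallel incompressible light sheets. Let $k(Y)$ be the number of compressible sheets in the window $Y$. Annular sheets are incompressible, so $k(Y)=O(N)$. Moreover
$$\sum_Y\bigl(q+k(Y)\bigr)=O(\Omega).\tag{2}$$

**Lemma 3.3.** *In each window $Y$, only $O(q+k(Y))$ light sheets are adjacent to a cell which is not plain.*

**Proof.** Consider first the incompressible light sheets other than boundary parallel annuli. They form $O(q)$ parallel classes. For ordinary $Y$ this is Proposition 2.1.

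For exceptional $Y$ only annuli need to be counted. Take one from each class. By (B), make the splitting surface of $Y$ meet them in essential curves, as few as possible. This cuts them into annuli in two compression bodies, none boundary parallel. These pieces form $O(q)$ classes by Proposition 2.1. An annulus containing no outermost piece of a class has products on both sides. As before, this bounds the number of annuli by $O(q)$.

The solid tori cut off by boundary parallel annular sheets can be chosen nested or disjoint. By (2) of Proposition 3.2 and (E), each innermost one contains a compressible sheet. So they form a forest with at most $k(Y)$ leaves. The region between one of them and a unique successor is a plain cell unless it contains a compressible sheet. Thus all but $O(k(Y))$ of these annuli have plain cells on both sides.

Finally, take the product between consecutive sheets of one of the $O(q)$ classes. By (E) and the preceding paragraph, it is a plain cell unless it contains a compressible sheet. ∎

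**Definition 3.4.** A plain cell between two annuli is *idle*. All other cells are *active*. An active plain cell in an ordinary window is *deep*. Adjacent deep cells form linearly ordered *piles*. The *core* of an ordinary window is the set of its active cells that are not deep. For a cell $C$ put $c(C)=-\chi(C)\ge0$.

By Lemma 3.3 and (2) there are $O(\Omega)$ piles. In each window, the sheets adjacent to active cells have $O(N)$ boundary curves altogether.

Thicken $F$ to $F\times I$. The thickened patches and the idle cells fit together into products $P\times I$, where $P$ is a patch. We call these products *links*. Each link lies in $V$ or in $W$ and has both ends on active cells. A link is *annular* if $P$ is an annulus. It then has two *sides* in $\Sigma$.

Annular links which share entire sides form chains, alternately in $V$ and $W$. A side fails to be shared only in two cases:

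- it contains or abuts an annular sheet adjacent to an active cell;
- it contains a boundary curve of a non-annular patch.

So $O(\Omega)$ sides are not shared. A cyclic chain ends in torus components of $F$, so there are $O(\Omega)$ cyclic chains. We break each of them at one place. This gives $O(\Omega)$ linear chains, the *bundles*, and we fix a direction along each.

An annular link is *regular* if at least two links precede it and at least two follow it in its bundle. There are $O(\Omega)$ irregular annular links.

## §4. Converting cells

We first describe how the handles of $V$ are distributed among its cells. The method is the usual sequence of $\partial$-compressions; compare [SS].

**Lemma 4.1.** *There are disjoint arcs $a_1,\dots,a_n$ cutting the cross-sections $P$ of the $V$-links into disks, and disjoint disks $D_1,\dots,D_n$ properly embedded in active $V$-cells, with the following property. The curve $\partial D_j$ runs once along $a_j$, at one end of its link. Otherwise it meets ends of links only in the bands $N(a_i)$ with $i<j$. An annular link carries one arc, and any other link at most $3w(P)$.*

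**Proof.** Take one cross-section of each $V$-link. Their union is an incompressible surface in $V$, whose complementary pieces we identify with the active $V$-cells. Unless it consists of disks, it has a $\partial$-compressing disk $D_1$ along an essential arc $a_1$.

Remove a neighborhood of $D_1$ from $V$. What remains is a handlebody containing an incompressible surface, namely the old one minus $N(a_1)$. Repeat, each time isotoping the new disk off the copies of the earlier ones. The arcs in a cross-section are essential and pairwise non-parallel, which gives the bounds. ∎

Orient each annular $V$-link so that its *head* is the end containing its disk $D_j$. The other end is its *tail*. Within a cell $C$, the cores of the heads and their disks have a triangular intersection matrix with diagonal entries $\pm1$. Therefore
$$\text{the number of heads at }C\text{ is at most }\operatorname{genus}(C)=c(C)+1.\tag{3}$$

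A set $\mathcal S$ of cells is *admissible* if it is a union of cores and deep cells. A sheet is *exposed* if exactly one of its two adjacent cells is in $\mathcal S$. Write $\partial\mathcal S$ for the set of exposed sheets. They are light and incompressible. The cells of $\mathcal S$, glued along their common sheets, form components which we call *tiles*. By Lemma 1.1 the tiles are compression bodies.

**Definition 4.2.** An *$\mathcal S$-decomposition* is a handle decomposition of $M$ built in four stages.

1. Build each tile $X$ from handles of index at most 2, with $\delta=\operatorname{genus}(\partial X)-1$. Build each active $V$-cell outside $\mathcal S$ from 0- and 1-handles, with the disks $D_j$ in it among the cocores.
2. Attach each $V$-link $P\times I$. Use a 1-handle for each disk of $P-\bigcup N(a_j)$ and a 2-handle $\beta_j$ for each band $N(a_j)$.
3. For each exposed sheet whose $W$-cell is in $\mathcal S$, attach a collar of the sheet, joining the two sides. Use one 1-handle and some 2-handles. (This collar is omitted from the tile in stage 1.)
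4. Fill in the rest of $W$, a union of handlebodies, with 2- and 3-handles.

We cancel two kinds of pairs.

*First kind:* the 1-handle with cocore $D_j$, together with $\beta_j$, whenever $D_j$ lies in a cell outside $\mathcal S$.

*Second kind:* call an annular $W$-link *closed* if it has a neighbor on each side in its bundle, and all six ends of these three links are in $\mathcal S$. A closed link is a solid torus of stage 4. Its 2-handle crosses the 1-handle of each neighbor once. We pair it with the 1-handle of the following neighbor.

Pairs of the first kind are triangular by Lemma 4.1. Pairs of the second kind are triangular by the ordering of the bundles. A 2-handle of the first kind lies in a link with an end outside $\mathcal S$, so it misses the cocores of the second kind. Thus the whole set is triangular.

The splitting obtained by cancelling all these pairs is an *$\mathcal S$-splitting*. For $\mathcal S=\emptyset$ every 2-handle in $V$ is cancelled, and we recover $\Sigma$.

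We attach three numbers to $\mathcal S$. Let $c(\mathcal S)$ be the sum of $c(C)$ over the $V$-cells of $\mathcal S$. Let $\operatorname{in}(\mathcal S)$ be the number of annular $V$-links with head in $\mathcal S$ and tail outside. Let
$$\rho(\mathcal S)=|\partial\mathcal S|+q\cdot\#\{\text{cores in }\mathcal S\}+\#\{\text{ends in }\mathcal S\text{ of irregular annular }V\text{-links}\}.$$
Note that $\rho(\mathcal S\cup\mathcal S')\le\rho(\mathcal S)+\rho(\mathcal S')$. Put
$$\Phi(\mathcal S)=\operatorname{in}(\mathcal S)-c(\mathcal S)+15\rho(\mathcal S).$$

**Lemma 4.3.** *An $\mathcal S$-splitting has genus at most $p+\Phi(\mathcal S)$.*

**Proof.** Comparing with the case $\mathcal S=\emptyset$, the genus minus $p$ equals
$$\sum_X(\operatorname{genus}(\partial X)-1)-c(\mathcal S)+\#\{D_j\text{ in }\mathcal S\}+\#\{\text{collars}\}-\#\{\text{closed links}\}.$$
Let $r$ be the number of cores in $\mathcal S$. Let $\ell$ be the number of annular $V$-links with both ends in $\mathcal S$.

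We have $\operatorname{genus}(\partial X)-1=\frac12w(\partial X)+|\partial_-X|$, and $\partial X$ consists of exposed sheets and patches. A tile made only of deep cells is a handlebody all of whose patches are annuli. So the first sum is at most $|\partial\mathcal S|+3qr$.

The number of disks $D_j$ in $\mathcal S$ is at most $\operatorname{in}(\mathcal S)+\ell+12qr$, where the last term accounts for non-annular links. There are at most $|\partial\mathcal S|$ collars.

Finally, let $\lambda$ be a regular $V$-link with both ends in $\mathcal S$. The preceding $W$-link is closed unless one of its ends abuts an exposed sheet. An exposed sheet has at most four boundary curves. So the number of closed links is at least $\ell-4|\partial\mathcal S|$, minus the number of irregular links counted by $\ell$. Adding these estimates proves the lemma. ∎

**Proposition 4.4.** *Let $\mathcal S\subset\mathcal S'$ be admissible, with $\mathcal S'-\mathcal S$ contained in one window. Then any $\mathcal S$-splitting, after $O(N)$ stabilizations, is a stabilization of an $\mathcal S'$-splitting.*

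**Proof.** Call the cells of $\mathcal S'-\mathcal S$ new. First undo the cancellations of the first kind whose disks lie in new cells. This takes $O(N)$ stabilizations.

All the pairs still cancelled lie in the union $U$ of the active $V$-cells outside $\mathcal S'$, the $V$-links, and the links closed for $\mathcal S$. The handles of $U$ can be attached directly after the old tiles and the new $V$-cells, to which $U$ is attached along patches. We perform these cancellations within the relative handle decomposition of $U$, and keep the result fixed.

Next change stage 4 in the handlebodies containing new $W$-cells. None of these is a closed link. Build each new $W$-cell $C$, pushed away from its sheets, from 0- and 1-handles. Attach a collar along each of its sheets, as in stage 3. Fill in the remainder with 2- and 3-handles. By (H1) this is a stabilization. It raises the genus by
$$\sum_C\bigl(c(C)+\#\{\text{sheets of }C\}\bigr)=O(N).$$

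The old tiles, the new cells, and the collars of sheets with both sides in $\mathcal S'$ are attached only to one another. We may therefore put all their handles before those of $U$. Their union is the union of the tiles of $\mathcal S'$. Apply (H2) to each tile. We now have an $\mathcal S'$-decomposition in which some of the prescribed pairs are cancelled. Cancel the others by (H3). ∎

## §5. Stabilizing strongly irreducible splittings

If $\mathcal S'-\mathcal S$ lies in one window, then $\Phi(\mathcal S')\le\Phi(\mathcal S)+\kappa N$ for a universal constant $\kappa$.

Call an admissible set $\mathcal S$ *accessible* if $\Phi(\mathcal S)\le0$ and there is a chain of admissible sets
$$\emptyset=\mathcal S_0\subset\dots\subset\mathcal S_n=\mathcal S$$
in which each step takes place in one window and all $\Phi(\mathcal S_j)\le\kappa N$. The empty set is accessible. Fix a maximal accessible set $\mathcal S$.

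Let $\mathcal R$ be the set of active $V$-cells outside $\mathcal S$. An annular $V$-link is *live* if both its ends are in $\mathcal R$. For $C\in\mathcal R$, let $i(C)$ and $o(C)$ be the numbers of heads and tails of live links at $C$. Then
$$\sum_{C\in\mathcal R}\bigl(i(C)-o(C)\bigr)=0.\tag{4}$$
Put $e(C)=i(C)-c(C)$. By (3) we have $e(C)\le1$. A deep cell of $\mathcal R$ is *slack* if $e(C)\le0$.

Divide each pile into intervals of $L$ cells, with possibly one shorter interval. These intervals and the cores are the *groups*. They partition the active cells of the ordinary windows. There are at most $2p$ deep cells, so Lemma 3.3 and (2) give
$$\sum_G\rho(G)=O(\Omega).\tag{5}$$

For a group $G$, let $J(G)$ consist of the deep $V$-cells joined to $G$ by a link, together with the deep $W$-cells lying between two of them.

**Lemma 5.1.** $\sum_G\rho(J(G))=O(\Omega)$.

**Proof.** A deep $V$-cell has at most four link ends, so it lies in at most four sets $J(G)$. Hence irregular links contribute $O(\Omega)$. It remains to count the maximal intervals of the sets $J(G)$ in the piles, since each has at most two exposed sheets.

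Let $C$ be the last cell of such an interval, and let $\lambda$ be a link joining $C$ to $G$. The end of $\lambda$ at $C$ determines both $G$ and the interval. There are $O(\Omega)$ cases in which $\lambda$ is irregular or $C$ is among the last two cells of its pile.

In the other cases, two neighboring links $\lambda',\lambda''$ in the bundle of $\lambda$ end at the next two cells of the pile. By maximality of the interval, the other end of $\lambda''$ is not in $G$. So the other end of $\lambda'$ abuts a sheet of $\partial G$. Such a sheet is light and so occurs $O(1)$ times in this way. Now apply (5). ∎

**Lemma 5.2.** *Let $G$ be a group, and let $t(G)$ be the number of live links with head in $G$ and tail at a slack cell. Then*
$$\sum_{C\in G\cap\mathcal R}e(C)\ge-15\rho(G),\qquad \sum_{C\in G\cap\mathcal R}e(C)-t(G)\ge-15\bigl(\rho(G)+\rho(J(G))\bigr).$$

**Proof.** Put $\mathcal S'=\mathcal S\cup G$, and let $t_0$ be the number of live links with both ends in $G$. Then
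$$\Phi(\mathcal S')-\Phi(\mathcal S)\le\sum_{G\cap\mathcal R}e-t_0+15\rho(G).$$
The left side cannot be negative, since $\mathcal S$ is maximal. This gives the first inequality.

For a $V$-cell $C\in J(G)-\mathcal S'$ put
$$\begin{aligned}u(C)={}&\#\{\text{heads at }C\text{ of links from outside }\mathcal S'\}\\&-\#\{\text{tails at }C\text{ of links into }\mathcal S'\}-c(C).\end{aligned}$$
Some link joins $C$ to $G$. Whichever way it points, (3) gives $u(C)\le0$. If $C$ is slack, the first term is at most $i(C)\le c(C)$. In that case $-u(C)$ is at least the number of links from $C$ into $G$.

For each window $Y$ let $J_Y$ be the part of $J(G)$ in $Y$. Put $d_Y=\sum u(C)+15\rho(J_Y)$, summing over the $V$-cells of $J_Y-\mathcal S'$. Add to $\mathcal S'$, one at a time, those $J_Y$ with $d_Y<0$. Each addition changes $\Phi$ by at most $d_Y$, so $\Phi$ stays at most $\kappa N$.

Every link counted by $t(G)$ has its tail in $G$ or in $J(G)-\mathcal S'$. So the resulting set $\mathcal S''$ satisfies
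$$\Phi(\mathcal S'')-\Phi(\mathcal S)\le\sum_{G\cap\mathcal R}e-t(G)+15\bigl(\rho(G)+\rho(J(G))\bigr).$$
Again the left side cannot be negative. ∎

**Proposition 5.3.** $\sum_{C\in\mathcal R}c(C)=O(\Omega)$.

**Proof.** The active cells of the exceptional windows have $O(bq)$ link ends, and the sum of their $c(C)$ is $O(bq)$. Let $\mathcal R_c$ and $\mathcal R_d$ be the core cells and the deep cells of $\mathcal R$.

Sum the first inequality of Lemma 5.2 over the cores, and the second over all groups. With (5) and Lemma 5.1 we obtain
$$E_1:=\sum_{\mathcal R_c}e\ge-O(\Omega),\qquad E_2:=\sum_{\mathcal R_c\cup\mathcal R_d}e-\sum_{\text{slack}}o\ge-O(\Omega).$$
Together with (4) this gives
$$\sum_{\mathcal R_c\cup\mathcal R_d}(i-o)-\tfrac65E_1-\tfrac45E_2\le O(\Omega).\tag{6}$$
We bound from below the contribution of each cell to the left side of (6).

*A deep cell that is not slack.* A deep cell has $c\in\{1,2\}$ and has $c+2$ link ends. Here $e=1$, so $i=c+1$ and $o\le1$. The contribution is
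$$i-o-\tfrac45\ge c-\tfrac45\ge \tfrac15c .$$

*A slack cell.* Since $o\le c+2$, the contribution is
$$i-o-\tfrac45(i-c-o)=\tfrac15(i-o)+\tfrac45c\ge\tfrac15(3c-2)\ge\tfrac15c .$$

*A core cell.* The contribution is $i-o-2e=2c-(i+o)$. A sheet which is not light has at most $\frac53$ times as many boundary curves as its weight. The sheets of $C$ have total weight at most $2c(C)$. Each annular patch of $C$ uses two of their boundary curves. Hence
$$\#\{\text{annular patches of }C\}\le\tfrac53c(C)+2\,n(C),\tag{7}$$
where $n(C)$ is the number of light sheets of $C$. The contribution is therefore at least $\frac13c(C)-2n(C)$.

By Lemma 3.3 and (2), the sum of $n(C)$ over the core cells is $O(\Omega)$. So (6) yields $\frac15\sum c\le O(\Omega)$. ∎

**Proof of Theorem 0.3.** Apply Proposition 4.4 along a chain leading to $\mathcal S$. By Lemma 4.3 and (1), we obtain an $\mathcal S$-splitting $\Sigma'$ with
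$$s(\Sigma,\Sigma')\le p+O(N)=p+O(Lq).$$
Its genus is at most $p-c(\mathcal S)+\operatorname{in}(\mathcal S)+15\rho(\mathcal S)$. We show that each of $p-c(\mathcal S)$, $\operatorname{in}(\mathcal S)$ and $\rho(\mathcal S)$ is at most $O(\Omega)$.

Patches have non-positive Euler characteristic. So the sum of $c(C)$ over all active $V$-cells is at least $-\chi(V)=p-1$. Proposition 5.3 gives $p-c(\mathcal S)\le O(\Omega)$.

Each link counted by $\operatorname{in}(\mathcal S)$ has its tail in $\mathcal R$. Deep cells have at most $3c$ link ends. Core cells satisfy (7), and the exceptional windows contribute $O(bq)$. So $\operatorname{in}(\mathcal S)=O(\Omega)$.

The last two terms of $\rho(\mathcal S)$ are $O(\Omega)$, and so is the number of exposed sheets adjacent to a core cell. Any other exposed sheet lies between two deep cells. Either its $V$-cell is in $\mathcal R$, or its $V$-cell is in $\mathcal S$ and its $W$-cell $C'$ is not.

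In the second case the other neighbor of $C'$ is in $\mathcal R$. Otherwise adding $C'$ to $\mathcal S$ would lower $\Phi$, contrary to maximality. So in both cases the exposed sheet is a light sheet of a cell of $\mathcal R$, or is separated from one by a single deep cell. There are $O(\Omega)$ light sheets of cells of $\mathcal R$, by Lemma 3.3 and Proposition 5.3. Thus $\rho(\mathcal S)=O(\Omega)$, and $\operatorname{genus}(\Sigma')=O(\Omega)$. ∎

**Proof of Theorems 0.1 and 0.2.** We may assume that $\Lambda_0$ is a positive integer. Apply Theorem 0.3 with $L=3\Lambda_0$. Then $\Sigma'$ has genus at most $p/3+O(bq)$, and $s(\Sigma,\Sigma')\le p+O(q)$. By (F), $s(\Sigma',Q)\le p/2+O(bq)$. Now (1) gives
$$s(\Sigma,Q)\le\max\{\,p+O(q),\ p/2+O(bq)\,\}.$$
For $b=1$ this is Theorem 0.1. For $b=q$ the second entry is at most $\max\{p,\,O(q^2)\}$, which gives Theorem 0.2. ∎

## §6. References

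[Ba] D. Bachman; *Stabilizing and destabilizing Heegaard splittings of sufficiently complicated 3-manifolds*, Math. Ann. 355 (2013).

[BO] F. Bonahon, J.-P. Otal; *Scindements de Heegaard des espaces lenticulaires*, Ann. Sci. École Norm. Sup. 16 (1983).

[CG] A. Casson, C. McA. Gordon; *Reducing Heegaard splittings*, Topology Appl. 27 (1987).

[DT] R. Derby-Talbot; *Stabilizations of Heegaard splittings of graph manifolds*, arXiv:math/0604116.

[ES] M. Eudave-Muñoz, J. Shor; *A universal bound for surfaces in 3-manifolds for a given Heegaard genus*, Algebr. Geom. Topol. 1 (2001).

[FF] B. Freedman, M. Freedman; *Kneser–Haken finiteness for bounded 3-manifolds, locally free groups, and cyclic covers*, Topology 37 (1998).

[HTT] J. Hass, A. Thompson, W. Thurston; *Stabilization of Heegaard splittings*, Geom. Topol. 13 (2009).

[J1] J. Johnson; *Flipping and stabilizing Heegaard splittings*, arXiv:0805.4422.

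[J2] J. Johnson; *Bounding the stable genera of Heegaard splittings from below*, J. Topol. 3 (2010).

[J3] J. Johnson; *An upper bound on common stabilizations of Heegaard splittings*, preprint, arXiv:1107.2127.

[Li] T. Li; *Heegaard surfaces and measured laminations, II: non-Haken 3-manifolds*, J. Amer. Math. Soc. 19 (2006).

[LM] M. Lustig, Y. Moriah; *3-manifolds with irreducible Heegaard splittings of high genus*, Topology 39 (2000).

[RS1] H. Rubinstein, M. Scharlemann; *Comparing Heegaard splittings of non-Haken 3-manifolds*, Topology 35 (1996).

[RS2] H. Rubinstein, M. Scharlemann; *Comparing Heegaard splittings: the bounded case*, Trans. Amer. Math. Soc. 350 (1998).

[Sc] M. Scharlemann; *Local detection of strongly irreducible Heegaard splittings*, Topology Appl. 90 (1998).

[SS] M. Scharlemann, J. Schultens; *Annuli in generalized Heegaard splittings and degeneration of tunnel number*, Math. Ann. 317 (2000).

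[ST1] M. Scharlemann, A. Thompson; *Heegaard splittings of (surface) × I are standard*, Math. Ann. 295 (1993).

[ST2] M. Scharlemann, A. Thompson; *Thin position for 3-manifolds*, Contemp. Math. 164 (1994).

[Sch] J. Schultens; *The stabilization problem for Heegaard splittings of Seifert fibered spaces*, Topology Appl. 73 (1996).

[SW] J. Schultens, R. Weidmann; *Destabilizing amalgamated Heegaard splittings*, Geom. Topol. Monogr. 12 (2007).

[Se] E. Sedgwick; *An infinite collection of Heegaard splittings that are equivalent after one stabilization*, Math. Ann. 308 (1997).

[Wa] F. Waldhausen; *On irreducible 3-manifolds which are sufficiently large*, Ann. of Math. 87 (1968).
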